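\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}
\newtheorem{quest}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mscr}{\mathscr}
\newcommand{\cu}{\subseteq}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\bX}{\partial_{\infty}X}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title{One orbit of hyperplanes by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fioravanti and Hagen: every cocompactly cubulated hyperbolic group has a proper, cocompact, essential cubulation whose hyperplanes form a single orbit. The new wall bounds a union of halfspaces of the given cubulation, placed in ping-pong position. The argument does not use virtual specialness, separability, panel collapse or accessibility, and it treats one-ended and infinitely-ended groups in the same way.
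\end{abstract}

\maketitle

\section{Introduction.}

Actions on $\CAT$ cube complexes are usually obtained from Sageev's construction \cite{Sag95}. Its input is a finite list of walls, and its output has one orbit of hyperplanes for each orbit of walls. To make the action proper, one normally keeps adding walls until distant points of the group are separated. It is natural to ask how short the list can be.

Wise showed that a single wall suffices for free groups, and he raised the corresponding problem for hyperbolic groups \cite[Problem~5.2]{Wise}. This was settled by Fioravanti and Hagen \cite[Theorem~A]{FH}. Call a proper, cocompact action on a $\CAT$ cube complex a \emph{cocompact cubulation}.

\begin{thmintro}[Fioravanti--Hagen]\label{main}
If an infinite Gromov-hyperbolic group $G$ has a cocompact cubulation, then it has an essential cocompact cubulation in which $G$ is transitive on hyperplanes.
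\end{thmintro}

For a finite group the statement degenerates: the only essential cocompact cubulation is a point, which has no hyperplanes.

In the one-ended case, the proof in \cite{FH} first makes the cubulation hyperplane-essential by panel collapse \cite{HT}. It then cuts hyperplanes into large pieces and reassembles them into a crooked hyperplane. The supply of large pieces comes from separability, and hence from the theorems of Agol \cite{Agol} and Haglund--Wise \cite{HW08}. The general case needs accessibility \cite{Dun} and a second construction, modelled on Wise's antennae. Properness is checked with the criterion of Bergeron--Wise \cite{BW}.

The purpose of this note is to prove Theorem~\ref{main} without any of these tools. We only use the dynamics of $G$ on its boundary and the basic theory of cube complexes.

\subsection*{Merging halfspaces}
Let $G$ act on $X$ properly, cocompactly and essentially. We leave the halfspaces of $X$ whole, and form a union of them that is so spread out that each one sees all the others as small and remote.

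Given a halfspace $\mf h$ with stabiliser $K$, we find a small open set $B\cu X\cup\bX$, away from $\mf h$, whose $K$--translates are pairwise disjoint. We call $B$ a \emph{socket}. We list each orbit of halfspaces \emph{twice}, using two sockets with disjoint $K$--orbits. This gives triples $(\mf h_i,K_i,B_i)$, which we translate until the complements of the $B_i$ are pairwise disjoint. By ping-pong, the group $H=\langle K_1,\dots,K_n\rangle$ is quasiconvex and the set
\[A=H\mf h_1\cup\dots\cup H\mf h_n\]
coincides with $\mf h_i$ outside $K_iB_i$. The new wall is the partition of the vertices of $X$ into $A$ and its complement.

Properness is now a count. Suppose that a halfspace $\mf k$ contains $x$ but not $y$. Because of the double listing, two translates of $A$ agree with $\mf k$ outside two disjoint exceptional sets. The vertex $y$ misses one of these sets, so one of the two translates separates $x$ from $y$. It follows that at least $d(x,y)$ new walls separate $x$ from $y$.

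\begin{rmk*}[Earlier work]
The idea of building finitely many separation requirements into one wall is Wise's \cite{Wise}. The infinitely-ended case of \cite{FH} also joins several walls into one, along a Bass--Serre tree. The ping-pong below is Klein's combination theorem; see \cite[Chapter~VII]{Maskit}. Quasiconvexity of such combinations is well known, with versions in \cite{Gitik,Arz,TW}, and we include the short proof that we need. What we add is the observation that, with two sockets for each halfspace, this classical construction already yields a proper action.
\end{rmk*}

\subsection*{Further questions.}
Hyperplane-bending is also used in \cite{FH} to construct bald cubulations. We say nothing about those results, nor about whether the cubulation in Theorem~\ref{main} can be taken hyperplane-essential \cite[Question~1]{FH}. On the other hand, our main uses of hyperbolicity are to find sockets and to find a cocompact convex core for $H$. This suggests:

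\begin{quest}
Does Theorem~\ref{main} hold for every infinite group acting properly, cocompactly and essentially on an irreducible $\CAT$ cube complex?
\end{quest}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects standard material. In Section~\ref{sec:merging} we construct the wall and prove Theorem~\ref{main}.

\section{Preliminaries.}\label{sec:prelim}

\subsection{$\CAT$ cube complexes.}
See \cite{Sag14,Roller} for background. We identify a $\CAT$ cube complex $X$ with its vertex set, equipped with the graph metric $d$ and the median $\mu$. Thus halfspaces are sets of vertices, and $d(x,y)$ is the number of halfspaces that contain $x$ but not $y$. For $A\cu X$, we write $A^*=X-A$, and we let $\mscr E(A)$ be the set of edges joining $A$ to $A^*$.

A set is \emph{convex} if it contains all geodesics between its points. Each halfspace $\mf h$ is convex, and so is its \emph{carrier}, the set of endpoints of the edges in $\mscr E(\mf h)$. Two disjoint convex sets lie in complementary halfspaces. Finitely many pairwise-intersecting convex sets have a common vertex (the Helly property).

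Suppose that $G$ acts properly and cocompactly on $X$. An oriented edge leaves exactly one halfspace, so the stabiliser of $\mf h$ has finitely many orbits in $\mscr E(\mf h)$. Its orbits in $X$ are therefore at finite Hausdorff distance from the carrier, and hence quasiconvex. The action is \emph{essential} if every halfspace $\mf h$ contains vertices arbitrarily far from $\mf h^*$. If $G$ is infinite, passing to the essential core turns any cocompact cubulation into an essential one \cite[Proposition~3.5]{CS}.

The next lemma will let us discard the kernel of the action on the boundary.

\begin{lem}\label{quotient}
If $G$ has a cocompact cubulation $X$ and $E\lhd G$ is finite, then $G/E$ has a cocompact cubulation.
\end{lem}
\begin{proof}
After subdividing $X$, the set $M$ of vertices fixed by $E$ is nonempty. It is $G$--invariant and closed under $\mu$, so it is the vertex set of a $\CAT$ cube complex $X'$ with median $\mu$ \cite[Corollary~4.10]{Nica}. The group $G/E$ acts on $X'$ with finite vertex-stabilisers and finitely many orbits of vertices. It remains to see that $X'$ is locally finite.

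Choose an integer $r$ such that $M$ is $r$--dense in $X$, and let $x,y\in M$ satisfy $d(x,y)\geq 2r+2$. Take $z$ on a geodesic from $x$ to $y$, at distance $>r$ from both, and take $z'\in M$ with $d(z,z')\leq r$. Then $\mu(x,y,z')\in M$ is within $r$ of $\mu(x,y,z)=z$, so it differs from $x$ and $y$. Hence $x$ and $y$ are not adjacent in $X'$.
\end{proof}

\subsection{Hyperbolic groups.}
Let $G$ be a non-elementary hyperbolic group acting properly and cocompactly on $X$. Then $G$ acts by homeomorphisms on the compact metrisable space $\oX=X\sqcup\bX$, where $\bX$ is the Gromov boundary. The following facts are classical; see \cite[\S8]{Gromov}, \cite{Tukia} and \cite[Chapter~III.H]{BH}.

\begin{enumerate}
\item[(H1)] Every sequence of distinct elements of $G$ has a subsequence $(g_m)$ for which there are $\alpha,\omega\in\bX$ such that $g_m^{-1}x\to\alpha$ for all $x\in X$, and $g_m\to\omega$ uniformly on compact subsets of $\oX-\{\alpha\}$. In particular, only finitely many elements fix three given points of $\bX$.
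\item[(H2)] If $a\in G$ has infinite order, with repelling and attracting fixed points $a^-$ and $a^+$, then $a^m\to a^+$ uniformly on compact subsets of $\oX-\{a^-\}$. The pairs $(a^-,a^+)$ are dense in $\bX\times\bX$, and $\bX$ has no isolated points.
\item[(H3)] If $C,C'\cu\oX$ are closed and disjoint, then some bounded set meets every geodesic from $C\cap X$ to $C'\cap X$.
\item[(H4)] If $Z\cu X$ is convex, then the geodesic lines with both endpoints in $\overline Z$ all lie in one bounded neighbourhood of $Z$.
\end{enumerate}

We also use the existence of convex cores \cite[Theorem~H]{Haglund}, \cite[Theorem~1.1]{SW}: if $H\leq G$ is quasiconvex, then every finite subset of $X$ lies in a convex $H$--invariant set with finitely many $H$--orbits of vertices.

\subsection{Cubulating with one wall.}
A \emph{wall} is a partition of $X$ into two nonempty sets, its \emph{sides}. Two walls \emph{cross} if each side of one meets each side of the other. Consider a $G$--invariant collection of walls such that any two distinct vertices are separated by a finite, nonzero number of them. Sageev's construction \cite{Sag95,Nica} gives an action of $G$ on a \emph{dual} $\CAT$ cube complex $Y$ and an equivariant map $\iota\colon X\to Y$. The hyperplanes of $Y$ are in equivariant bijection with the walls, with transversality corresponding to crossing, and $d_Y(\iota x,\iota y)$ is the number of walls separating $x$ from $y$.

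The following is essentially Sageev's cocompactness theorem \cite{Sag97}; see also \cite{HW14}. Since conventions vary, we recall the proof.

\begin{prop}\label{sageev}
Let $G$ be a non-elementary hyperbolic group acting properly and cocompactly on $X$, and let $W=\{A,A^*\}$ be a wall. Suppose that:
\begin{enumerate}
\item a quasiconvex subgroup $H\leq G$ preserves $A$ and has finitely many orbits in $\mscr E(A)$;
\item any $x,y\in X$ are separated by at least $d(x,y)$ walls in $G\cdot W$.
\end{enumerate}
Then $G$ acts properly, cocompactly, essentially and with one orbit of hyperplanes on the cube complex $Y$ dual to $G\cdot W$.
\end{prop}
\begin{proof}
Let $Z$ be a convex core for $H$ containing the endpoints of all edges in $\mscr E(A)$. As $Z$ consists of finitely many $H$--orbits and $G$ acts properly, the set $\mscr W_v=\{gW\mid v\in gZ\}$ is finite for each $v\in X$. A wall separating $x$ from $y$ belongs to $\mscr W_v$ for some $v$ on a fixed path from $x$ to $y$, so there are finitely many such walls. Thus $Y$ is defined, and it has one orbit of hyperplanes. By~(2) we have $d_Y(\iota x,g\iota x)\geq d(x,gx)$ for all $g\in G$, so the action is proper.

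Suppose that $gZ\cap g'Z=\emptyset$, and choose a halfspace $\mf k$ with $gZ\cu\mf k$ and $g'Z\cu\mf k^*$. The connected set $\mf k^*$ contains no edge of $\mscr E(gA)$, so it lies in one side of $gW$. Likewise, $\mf k$ lies in one side of $g'W$. These two sides cover $X$, so $gW$ and $g'W$ do not cross. By the Helly property, every finite family of pairwise-crossing walls therefore lies in some $\mscr W_v$. Hence there are finitely many $G$--orbits of such families, and $Y$ is finite-dimensional. A maximal cube is determined by the hyperplanes that meet it, so the action is cocompact.

Finally, $Y$ is unbounded and finite-dimensional. By Ramsey's theorem, for every $r$, some geodesic crosses $2r+1$ pairwise-disjoint hyperplanes. The middle one has vertices at distance $\geq r$ on both sides. Since all hyperplanes lie in one orbit, the action is essential.
\end{proof}

\section{Merging halfspaces.}\label{sec:merging}

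In this section, until the proof of Theorem~\ref{main}, we let $G$ be a non-elementary hyperbolic group acting properly, cocompactly and essentially on a $\CAT$ cube complex $X$. We also assume that $G$ acts \emph{faithfully} on $\bX$.

\subsection{Sockets.}

\begin{defn}[Socket]
Let $\mf h$ be a halfspace with stabiliser $K\leq G$. A \emph{socket} for $\mf h$ is an open set $B\cu\oX$ such that:
\begin{itemize}
\item $B$ meets $\bX$;
\item $B$ contains no vertex at distance $\leq 1$ from $\mf h$;
\item $kB\cap B=\emptyset$ for all $k\in K-\{1\}$.
\end{itemize}
\end{defn}

The next lemma is standard. It is only needed when $G$ has torsion.

\begin{lem}\label{moves}
If $f\in G$ fixes a nonempty open set $U\cu\bX$ pointwise, then $f=1$.
\end{lem}
\begin{proof}
By (H2), there is an infinite-order element $a$ with $a^+\in U$. Set $f_m=a^{-m}fa^m$. Each $\xi\in\bX-\{a^-\}$ satisfies $a^m\xi\in U$, and so $f_m\xi=\xi$, for all large $m$. Applying this to three points, we see from (H1) that the sequence $(f_m)$ takes only finitely many values. A value taken infinitely often fixes every point of $\bX-\{a^-\}$, so it is trivial. Hence $f=1$.
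\end{proof}

\begin{lem}\label{sockets}
Every halfspace $\mf h$ has a socket.
\end{lem}
\begin{proof}
Let $K$ be the stabiliser of $\mf h$, and let $F\cu\oX$ be the closure of the $1$--neighbourhood of $\mf h$. If $F$ contained $\bX$, then by (H4) all $G$--translates of a geodesic line would lie in a bounded neighbourhood of $\mf h$. This is impossible, as the action is cocompact and essential. So some point of $\bX$ has a compact neighbourhood $N\cu\oX$ disjoint from $F$.

For a sequence of distinct elements of $K$, the points $\alpha,\omega$ in (H1) are limits of vertices of $\mf h$, so they lie outside $N$. It follows that only finitely many $k\in K$ satisfy $kN\cap N\neq\emptyset$. Start with $B$ equal to the interior of $N$, and consider the nontrivial such $k$ one at a time. By Lemma~\ref{moves}, $k$ moves a point of $B\cap\bX$. Replace $B$ by a smaller open neighbourhood of that point with $kB\cap B=\emptyset$. After finitely many steps, $B$ is a socket.
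\end{proof}

\subsection{Ping-pong.}
Fix a vertex $o\in X$.

\begin{lem}\label{position}
There are halfspaces $\mf h_1,\dots,\mf h_n$, with stabilisers $K_i$ and sockets $B_i$, such that:
\begin{enumerate}
\item for every halfspace $\mf k$ and every $y\in X$, there are an index $i$ and $g\in G$ with $\mf k=g\mf h_i$ and $y\notin gK_iB_i$;
\item the closed sets $C_i=\oX-B_i$ are pairwise disjoint and miss $o$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a representative $\mf h$ of each of the finitely many $G$--orbits of halfspaces, and let $K$ be its stabiliser. Inside a socket for $\mf h$, take two disjoint open sets $B',B''$ that meet $\bX$. These are sockets and $KB'\cap KB''=\emptyset$, so, for each $g\in G$, no vertex lies in both $gKB'$ and $gKB''$. Hence the list $(\mf h_i,B_i)$ of all the pairs $(\mf h,B')$ and $(\mf h,B'')$ satisfies~(1).

Property~(1) is unaffected if each pair is replaced by any $G$--translate of itself. Choose pairwise-disjoint open sets $V_1,\dots,V_n\cu\oX-\{o\}$ that meet $\bX$. By (H2), there is an infinite-order element $a_i$ with $a_i^-\in B_i$ and $a_i^+\in V_i$, and a large power of $a_i$ takes $\oX-B_i$ into $V_i$. Translating $(\mf h_i,B_i)$ by this power, we obtain~(2).
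\end{proof}

We now set
\[H=\langle K_1,\dots,K_n\rangle,\qquad A=H\mf h_1\cup\dots\cup H\mf h_n\cu X.\]
A product $k_1\cdots k_l$ is \emph{reduced} if $k_s\in K_{i_s}-\{1\}$ and $i_s\neq i_{s+1}$ for all $s$. Every nontrivial element of $H$ is a reduced product. We have $kB_i\cu C_i$ for $k\in K_i-\{1\}$, and $C_i\cu B_j$ for $i\neq j$. By induction on $l\geq 1$, every reduced product therefore satisfies
\begin{equation}\label{pp}
k_1\cdots k_lB_{i_l}\cu k_1B_{i_1}\cu C_{i_1}.\tag{$*$}
\end{equation}

\begin{lem}\label{local}
For each $i$, we have $\mf h_i\cu A\cu\mf h_i\cup K_iB_i$. In particular, $\mf h_i$ is a connected component of the subgraph spanned by $A$.
\end{lem}
\begin{proof}
Write an $H$--translate of $\mf h_j$ as $k_1\cdots k_l\mf h_j$, with each $k_s$ in some $K_{i_s}$ and with $l$ minimal. If $l=0$, then either $j=i$ or $\mf h_j\cu C_j\cu B_i$. If $l\geq 1$, then the product is reduced and $i_l\neq j$. Thus $\mf h_j\cu C_j\cu B_{i_l}$, and \eqref{pp} gives $k_1\cdots k_l\mf h_j\cu k_1B_{i_1}$. This last set lies in $K_iB_i$ if $i_1=i$, and in $C_{i_1}\cu B_i$ otherwise.

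For the second statement, note that $\mf h_i$ is connected and that no vertex of $K_iB_i$ is adjacent to it.
\end{proof}

\begin{lem}\label{qc}
The subgroup $H$ is quasiconvex and has finitely many orbits in $\mscr E(A)$.
\end{lem}
\begin{proof}
By (H3), there is $R$ such that every geodesic joining two distinct sets $C_i,C_j$ passes within $R$ of $o$. Let $h=k_1\cdots k_l$ be reduced and let $\gamma$ be a geodesic from $o$ to $ho$. Set $h_0=1$ and $h_s=k_1\cdots k_s$. Since $o$ lies in every $B_i$, we see from \eqref{pp} that, for $0<s<l$, the geodesic $h_s^{-1}\gamma$ joins
\[k_s^{-1}\cdots k_1^{-1}o\in C_{i_s}\qquad\text{to}\qquad k_{s+1}\cdots k_lo\in C_{i_{s+1}}.\]
Hence there is $p_s\in\gamma$ with $d(p_s,h_so)\leq R$. Set $p_0=o$ and $p_l=ho$.

Whatever the order of these points on $\gamma$, the subsegments from $p_{s-1}$ to $p_s$ cover $\gamma$. The endpoints of such a subsegment are within $R$ of the set $h_{s-1}K_{i_s}o\cu Ho$, which is a translate of one of the $n$ quasiconvex sets $K_io$. By hyperbolicity, $\gamma$ lies in a neighbourhood of $Ho$ whose radius does not depend on $h$. So $H$ is quasiconvex.

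An edge leaving $A$ must leave some $H$--translate of some $\mf h_i$, and $K_i\leq H$ has finitely many orbits in $\mscr E(\mf h_i)$. This proves the second statement.
\end{proof}

\subsection{Counting walls.}
By Lemma~\ref{local}, the partition $W=\{A,A^*\}$ has nonempty sides, so it is a wall.

\begin{prop}\label{count}
Any $x,y\in X$ are separated by at least $d(x,y)$ walls in $G\cdot W$.
\end{prop}
\begin{proof}
Let $\mf k$ be one of the $d(x,y)$ halfspaces that contain $x$ but not $y$. By Lemma~\ref{position}, we can write $\mf k=g\mf h_i$ with $y\notin gK_iB_i$. Lemma~\ref{local} gives
\[\mf k\cu gA\cu\mf k\cup gK_iB_i,\]
so $x\in gA$ and $y\notin gA$. Moreover, $\mf k$ can be recovered from the wall $gW$: it is the connected component of $x$ in the side of $gW$ that contains $x$. So distinct halfspaces $\mf k$ give distinct walls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
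An infinite elementary hyperbolic group maps with finite kernel onto $\Z$ or $D_\infty$. Each of these acts properly on the simplicial line with one orbit of edges.

Suppose that $G$ is non-elementary. The kernel $E$ of its action on the boundary is finite by (H1). The quotient $G/E$ acts faithfully on its boundary, which is that of $G$, and it has a cocompact cubulation by Lemma~\ref{quotient}. It suffices to prove the theorem for $G/E$, so we assume that $E=1$. After passing to the essential core, we are in the setting of this section. Lemma~\ref{qc} and Proposition~\ref{count} now verify the two hypotheses of Proposition~\ref{sageev}, which gives the required cubulation.
\end{proof}

\begin{rmk}[Approximating a given wall]
It is observed in \cite{FH} that, for one-ended groups, the new wall can be chosen close to a prescribed hyperplane. In the setting of this section, we can arrange this too if we use that $G$ is residually finite \cite{Agol,HW08}.

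Let $\mf h_0$ be a halfspace with infinite stabiliser $K$, and let $U\cu\oX$ be a closed neighbourhood of the limit set of $K$. Take a socket $B_0$ for $\mf h_0$ as in the proof of Lemma~\ref{sockets}. By (H1), all but finitely many $K$--translates of $B_0$ lie in $U$. Replace $B_0$ by one that does. Residual finiteness then gives a finite-index subgroup $K_0\leq K$ with $K_0B_0\cu U$.

In Lemma~\ref{position}, choose $o$ and $V_1,\dots,V_n$ inside $B_0$, and add $(\mf h_0,K_0,B_0)$ to the list. The remaining proofs are unchanged. Lemma~\ref{local} gives $\mf h_0\cu A\cu\mf h_0\cup U$, and \eqref{pp} gives $Ho\cu K_0B_0\cu U$. The stabiliser of $W$ acts properly on $\mscr E(A)$, so it contains $H$ with finite index. Its limit set therefore lies in $U$.
\end{rmk}

\end{document}
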